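\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\TE}{\widetilde{E}}
\newcommand{\TF}{\widetilde{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\begin{document}
\baselineskip=15pt

\begin{center}
{\LARGE A short proof of canonical basis linearity\\[2mm] on degeneration cones}

\vspace*{0.5cm}
Claude. Autonomous unpublished manuscript

\vspace*{0.5cm}
{\bf Abstract} \\
\parbox[t]{4.6in}{
Marsh and Reineke proved that, in type $A_n$, certain functions converting
PBW parameters of the canonical basis into string parameters agree, on
explicit cones, with linear functions coming from Reineke's monomial bases.
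We give a short proof. It uses only Lusztig's rank two formulas and the
action of a Kashiwara operator on the first PBW parameter. The same argument
shows that the functions agree nowhere outside these cones.
}
\end{center}

\section{Introduction}

Let $U^-$ be the negative part of the quantized enveloping algebra of type
$A_n$, and let $\B$ be its canonical basis~\cite{kashiwara,lusztig1}. Each
reduced expression for the longest element $w_0$ of the Weyl group labels
$\B$ in two ways, by PBW parameters and by strings. The functions passing
from one labelling to the other are piecewise linear.

Marsh and Reineke~\cite{mr} compare the PBW parameters for
$\bk=(1,2,1,3,2,1,\ldots)$ with the strings for a reduced expression $\bi(Q)$
compatible with an arbitrary quiver $Q$ of type $A_n$. Their main
result~\cite[Theorem 10.8]{mr} says that an element whose PBW parameter $\bc$
lies in a certain cone $C_{PBW}(Q)$ has string $D(\bc)$. Here $D$ is the
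linear function giving the exponents in one of the monomial bases
of~\cite{reineke2}. General formulas for reparametrization functions are due
to Berenstein and Zelevinsky~\cite{bz}. Their behaviour on Lusztig cones is
studied in~\cite{cmm,cm,marsh}, and the crystal structures on both kinds of
parameters in type $A$ are described in~\cite{gks}. The only earlier proof of
the theorem that we know is the original one.

That proof starts from Reineke's description~\cite{reineke1} of the Kashiwara
operators and builds the basis element up from $1$ using the $\TF_j$. In five
lemmas it follows the intermediate arrays in terms of string coordinates and
checks separately that the exponents form a string. This is done for the
edges of $Q$ pointing right, the other edges being left to a similar argument.

We run through the same elements in the opposite direction, and regard them
as multisets of segments. The intermediate elements are then simply
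truncations of $\bc$, one step covers every letter of $\bi(Q)$, and the
exponents form a string by definition. Moreover, the step can be read off from
Lusztig's rank two formulas, so the theorem of~\cite{reineke1} is not needed.
At each step the string coordinate is the corresponding coordinate of
$D(\bc)$ plus an explicit error term, and $C_{PBW}(Q)$ is the set on which
all the error terms vanish. This gives the theorem together with its converse.
From~\cite{mr} we use only definitions.

In \S2 we state the two facts about $\B$ on which the proof rests. In \S3 we
describe $\bi(Q)$ and $D$, and in \S4 the cones. The theorem is proved in \S5.

\section{Parametrizations of the canonical basis}

Let $N=n(n+1)/2$, and let $\bi=(i_1,\ldots,i_N)$ be a reduced expression for
$w_0$. We identify $\B$ with the crystal basis, so that the Kashiwara
operators are maps $\TE_j:\B\rightarrow\B\cup\{0\}$.

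\medskip
\noindent{\bf The PBW parametrization}

The PBW basis attached to $\bi$ by the automorphisms $T''_{i,-1}$
of~\cite[\S37.1.3]{lusztig2} gives a bijection $\phi_{\bi}:\B\rightarrow\N^N$,
with one coordinate for each letter of $\bi$. The following properties are
standard~\cite{lusztig1,lusztig2}; both are stated, with these conventions,
in~\cite[\S2.3]{sst}.

\begin{itemize}
\item[(P1)] If the first coordinate of $\phi_{\bi}(\beta)$ is zero, then
$\TE_{i_1}\beta=0$. Otherwise $\TE_{i_1}$ lowers this coordinate by $1$ and
fixes the others.
\item[(P2)] Exchanging two adjacent commuting letters of $\bi$ exchanges their
coordinates. A braid move $(h,h+1,h)\mapsto(h+1,h,h+1)$ changes the three
corresponding coordinates by
$$(x,y,t)\mapsto(y+t-m,\ m,\ x+y-m),\qquad m=\min(x,t).$$
In both cases the other coordinates are fixed.
\end{itemize}

Write $(q\searrow p)$ for $q,q-1,\ldots,p$, and put
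$\bk=(1\searrow1)(2\searrow1)\cdots(n\searrow1)$. We identify the positive
root $\alpha_i+\cdots+\alpha_j$ with the {\em segment}
$[i,j]=\{i,\ldots,j\}$, which has {\em length} $j-i+1$ and {\em ends at} $j$.
In the ordering of the roots defined by $\bk$, the letter $h$ of the factor
$(j\searrow1)$ corresponds to the segment of length $h$ ending at $j$. Using
$\phi_{\bk}$, we regard an element of $\B$ as a multiset $\bc$ of segments,
in which $[i,j]$ has multiplicity $c_{ij}$. Segments of $\bc$ are always
counted with multiplicity, and a segment which becomes empty is discarded. We
also write
$$c_j^h=c_{j-h+1,j}$$
for the multiplicity of the segment of length $h$ ending at $j$.

\medskip
\noindent{\bf The string parametrization}

For $\beta\in\B$, put $\varepsilon_j(\beta)=\max\{s:\TE_j^s\beta\neq0\}$ and
$\TE_j^{\max}\beta=\TE_j^{\varepsilon_j(\beta)}\beta$. Apply
$\TE_{i_1}^{\max},\TE_{i_2}^{\max},\ldots,\TE_{i_N}^{\max}$ to $\beta$ in
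turn. The list of the exponents used is the {\em string}
$\psi_{\bi}(\beta)$. The map $\psi_{\bi}$ is a bijection from $\B$ onto the
string cone $X_{st}(\bi)$ (see~\cite{bz}), and the reparametrization function
is $S_{\bi}^{\bk}=\phi_{\bk}\psi_{\bi}^{-1}$. Thus
$(S_{\bi}^{\bk})^{-1}(\bc)$ is the string of $\bc$.

\section{Slices and linear functions arising from quivers}

Let $Q$ be a quiver of type $A_n$, in which edge $h$ joins the vertices $h$
and $h+1$. Let $l_1<\cdots<l_a$ be the {\em left} edges $h\leftarrow h+1$ and
$r_1<\cdots<r_b$ the {\em right} edges $h\rightarrow h+1$. Let $\rho(h)$ be
the number of right edges among $1,\ldots,h-1$.

The segments are partitioned into {\em slices} $T_1,\ldots,T_n$ by the rule
\begin{equation}\label{slice}
\mbox{the segment of length $h$ ending at $j$ lies in $T_{j-\rho(h)}$.}
\end{equation}
So $T_z$ is a chain under inclusion. It starts with $[z,z]$, and its member of
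length $h$ grows by one point in the direction of edge $h$, for as long as the
result lies in $[1,n]$. This is the directed partition attached to $Q$
in~\cite[\S4]{mr}.

The growth of $T_z$ is stopped by edge $l_z$ if $z\leq a$, and by edge
$r_{n+1-z}$ if $z>a+1$. Hence, if we write out the largest segments of
$T_1,\ldots,T_n$, each in decreasing order, we obtain
$$\bi(Q)=(l_1\searrow1)\cdots(l_a\searrow1)(n\searrow1)
(n\searrow n+1-r_b)\cdots(n\searrow n+1-r_1),$$
the reduced expression compatible with $Q$ used in~\cite{mr}. We say that the
letter $j$ of the $z$th factor is in {\em position} $(z,j)$. Reineke's
function $D:\Z^N\rightarrow\Z^N$ has one coordinate for each position:
$$D_{z,j}(\bc)=\sum_{[p,q]\in T_z,\ p\leq j\leq q}c_{pq}.$$
Each segment of a slice adds one point to its predecessor, so $D$ is
unitriangular after reordering coordinates, and in particular invertible.

\medskip
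\noindent{\bf Example:} Let $n=5$, and let $Q=RLRL$ have right edges $1,3$
and left edges $2,4$. Writing $ij$ for $[i,j]$, the slices are
$$\{11,12\},\quad\{22,23,13,14\},\quad\{33,34,24,25,15\},\quad
\{44,45,35\},\quad\{55\}.$$
Thus $\bi(Q)=(2,1)(4,3,2,1)(5,4,3,2,1)(5,4,3)(5)$ and, for instance,
$D_{2,3}(\bc)=c_{23}+c_{13}+c_{14}$.

\begin{lemma}\label{slices}
For a position $(z,j)$, define $r=r(z,j)$ to be $0$ if $j\leq z$, and
$r_{j-z}$ if $j>z$.

(a) A segment ending at $j-1$ lies in $\bigcup_{z'\geq z}T_{z'}$ if and only
if its length is at most $r$. A segment ending at $j$ lies in
$\bigcup_{z'>z}T_{z'}$ if and only if its length is at most $r$.

(b) Every segment of $T_z$ containing $j$ contains $[j-r,j]$. In particular,
$r<j$.

(c) If $e$ is a right edge and $e<j\leq n$, then $e=r(z,j)$ for some position
$(z,j)$.
\end{lemma}

\noindent{\bf Proof:} We have $j-z\leq b$ by~(\ref{slice}), so $r$ is defined,
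and $\rho(h)<j-z$ if and only if $h\leq r$. By~(\ref{slice}), this is (a).
Part (b) is trivial if $r=0$. Otherwise, a segment of $T_z$ containing $j$ has
length $h$ with $z+\rho(h)\geq j$, so $h>r$. It therefore contains the member
of $T_z$ of length $r+1$, which ends at $z+\rho(r+1)=j$. For (c), let $T_z$
be the slice containing $[j-e,j]$; then $j-z=\rho(e+1)$, so
$r_{j-z}=e$.~$\square$

\section{The degeneration cones}

The cone $C_{PBW}(Q)\subseteq\N^N$ of~\cite[\S6]{mr} compares segments of equal
length in consecutive slices. In our notation its inequalities are as follows.

\begin{itemize}
\item[(C1)] If $p,p+1,\ldots,q$ are the vertices of a maximal run of left
edges, then $\sum_{h=k}^qc_{j-1}^h\geq\sum_{h=k}^qc_j^h$ for
$p\leq k\leq q<j\leq n$.
\item[(C2)] If $r$ is a right edge, then $c_{j-1}^r\geq c_j^r$ for $r<j\leq n$.
\end{itemize}
The {\em degeneration cone} is $C_{st}(Q)=D(C_{PBW}(Q))$.

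\medskip
\noindent{\bf Example:} For $Q=RLRL$ we obtain the list given
in~\cite[\S6]{mr}:
$$c_{11}\geq c_{22}\geq c_{33}\geq c_{44}\geq c_{55},\qquad
c_{13}\geq c_{24}\geq c_{35},$$
$$c_{13}+c_{23}\geq c_{24}+c_{34}\geq c_{35}+c_{45}.$$

\noindent{\bf Remark:} Read literally, the range of indices printed for (C2)
in~\cite{mr} leaves out the case $j=n$. This case is intended, since it occurs
both in the example there ($c_{44}\geq c_{55}$) and in the proof. It is also
necessary: for $n=2$ and $Q=R$, the single segment $[2,2]$ has string
$(1,0,0)$, whereas $D$ gives $(0,0,1)$.

\medskip
For $0\leq r<j\leq n$, define
$$u_{j,r}(\bc)=\max_{1\leq k\leq r+1}\ \sum_{h=k}^r\,(c_j^h-c_{j-1}^h).$$
The sum for $k=r+1$ is empty, so $u_{j,r}\geq0$ and $u_{j,0}=0$. Note that
$u_{j,r}$ involves only the segments of length at most $r$ ending at $j-1$
or $j$.

\begin{lemma}\label{cone}
Let $\bc\in\N^N$. Then $\bc\in C_{PBW}(Q)$ if and only if $u_{j,r}(\bc)=0$
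whenever $r$ is a right edge and $r<j\leq n$.
\end{lemma}

\noindent{\bf Proof:} The equation $u_{j,r}(\bc)=0$ says that
$\sum_{h=k}^rc_{j-1}^h\geq\sum_{h=k}^rc_j^h$ for $1\leq k\leq r$. Both (C1)
and (C2) are of this form, because in (C1) edge $q$ exists and is a right edge
by maximality. Conversely, cut the range $k,\ldots,r$ after each right edge.
Each piece is a run of left edges, possibly empty, followed by one right edge.
So the inequality for each piece is an instance of (C1) or (C2), and we add
these up.~$\square$

\section{Computation of the function $S_{\bi(Q)}^{\bk}$}

We need the action of $\TE_j^{\max}$ in just one situation. The next lemma is
a special case of Reineke's rule~\cite{reineke1}, or of the bracketing rule
for multisegments~\cite{ct}, and takes the place
of~\cite[Lemmas 10.3--10.5]{mr}. We prove it directly, by moving the letter
$j$ to the front of $\bk$. This is the method used by Salisbury, Schultze and
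Tingley~\cite{sst} to derive bracketing rules.

\begin{lemma}\label{step}
Let $0\leq r<j\leq n$. Suppose that $\bd\in\N^N$ has no segment of length
greater than $r$ ending at $j-1$, and has $s$ segments of length greater than
$r$ ending at $j$. Then
$$\varepsilon_j(\bd)=s+u_{j,r}(\bd).$$
If $u_{j,r}(\bd)=0$, then $\TE_j^{\max}\bd$ is obtained by removing the point
$j$ from each of these $s$ segments.
\end{lemma}

\noindent{\bf Proof:} Put $x_h=d_{j-1}^h$, $y_h=d_j^h$ and $u_h=u_{j,h}(\bd)$.
By definition, $u_0=0$ and $u_h=\max(0,u_{h-1}+y_h-x_h)$ for $1\leq h<j$.
Hence
\begin{equation}\label{m}
m_h:=\min(x_h,\,y_h+u_{h-1})=y_h+u_{h-1}-u_h.
\end{equation}
By commutations, rearrange the factors $(j-1\searrow1)(j\searrow1)$ of $\bk$ as
$$(j-1,j)\cdots(2,3)(1,2)(1),\quad\mbox{with coordinates}\quad
(x_{j-1},y_j)\cdots(x_2,y_3)(x_1,y_2)(y_1).$$
Working from right to left, apply the moves $(h,h+1,h)\mapsto(h+1,h,h+1)$ for
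$h=1,\ldots,j-1$, the first letter produced by each move being the last letter
used by the next. By (P2) and~(\ref{m}), move $h$ acts by
$$(x_h,\ y_{h+1},\ y_h+u_{h-1})\mapsto(y_{h+1}+u_h,\ m_h,\ x_h+y_{h+1}-m_h).$$
The subword now begins with $j$. All earlier letters are at most $j-2$, so we
can commute this $j$ to the front, obtaining a reduced expression $\bj$. The
first $\bj$-coordinate of $\bd$ is $y_j+u_{j-1}$. The others depend only on
the numbers $m_h$ and $x_h+y_{h+1}$, and on the segments ending at neither
$j-1$ nor $j$.

For $r<h<j$ we have $x_h=0$, so $m_h=0$ and $u_h=u_{h-1}+y_h$. By (P1),
$\varepsilon_j(\bd)=y_j+u_{j-1}=s+u_r$.

Now suppose that $u_r=0$, and let $\bd'$ be the result of removing $j$ from the
$s$ segments. We mark its data by primes. Then $y'_h=y_h$ for $h\leq r$,
$y'_h=0$ for $h>r$, and all the sums $x_h+y_{h+1}$ are unchanged. In
particular $x'_h\geq x_h$, with equality for $h<r$. The recursion gives
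$u'_h=u_h$ for $h\leq r$ and $u'_h=0$ for $h\geq r$. By~(\ref{m}), $m'_h=m_h$
for $h\leq r$, and $m'_h=0=m_h$ for $h>r$. Thus $\bd'$ has the same
$\bj$-coordinates as $\bd$, except that the first is $y'_j+u'_{j-1}=0$. By
(P1), $\bd'=\TE_j^{\max}\bd$.~$\square$

\medskip
We come to the main result. Its ``if'' part is~\cite[Theorem 10.8]{mr}.

\begin{theorem}\label{main}
Let $Q$ be any quiver of type $A_n$, and let $\bc\in\N^N$. Then
$(S_{\bi(Q)}^{\bk})^{-1}(\bc)=D(\bc)$ if and only if $\bc\in C_{PBW}(Q)$.
\end{theorem}

\noindent{\bf Proof:} For each position $(z,j)$, define the {\em truncation}
$\bc(z,j)$ of $\bc$ by deleting the segments in $T_1,\ldots,T_{z-1}$,
intersecting those in $T_z$ with $[1,j]$, and keeping the rest. At the first
position the truncation is $\bc$ itself.

Let $r=r(z,j)$. The segments of $\bc(z,j)$ ending at $j-1$ or $j$ are of two
kinds. First, there are $D_{z,j}(\bc)$ which come from segments in $T_z$
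containing $j$. These end at $j$, and have length greater than $r$ by
Lemma~\ref{slices}(b). The others are unaltered segments of $\bc$. By
Lemma~\ref{slices}(a), they are exactly the segments of $\bc$ of length at
most $r$ ending at $j-1$ or $j$. So Lemma~\ref{step} gives
\begin{equation}\label{key}
\varepsilon_j(\bc(z,j))=D_{z,j}(\bc)+u_{j,r}(\bc).
\end{equation}
If the error term $u_{j,r}(\bc)$ vanishes, the same lemma shows that
$\TE_j^{\max}$ cuts the segments coming from $T_z$ down to $[1,j-1]$ and
changes nothing else. The result is the truncation at the next position, if
there is one: when $j$ is the last letter of its factor, nothing of $T_z$
remains.

By induction on the position, the string of $\bc$ is given by~(\ref{key}) up
to and including the first position with a nonzero error term, and throughout
if there is no such position. So the string is $D(\bc)$ if and only if every
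error term vanishes. By Lemmas~\ref{slices}(c) and~\ref{cone}, and since
$u_{j,0}=0$, this holds if and only if $\bc\in C_{PBW}(Q)$.~$\square$

\begin{cor}
The degeneration cone $C_{st}(Q)$ lies in $X_{st}(\bi(Q))$. On it,
$S_{\bi(Q)}^{\bk}$ equals the linear function $D^{-1}$ and has image
$C_{PBW}(Q)$.
\end{cor}

\noindent{\bf Proof:} An element of $C_{st}(Q)$ is $D(\bc)$ for some
$\bc\in C_{PBW}(Q)$, and so it is the string of $\bc$.~$\square$

\medskip
\noindent{\bf Example:} For $Q=RLRL$, the operators $\TE_2^{\max}$ and
$\TE_1^{\max}$ remove the slice $T_1$, provided that $c_{11}\geq c_{22}$. At
the next position, $(2,4)$, we have $r=3$, and the string coordinate is
$c_{14}+u_{4,3}(\bc)$. If $u_{4,3}(\bc)=0$, then $\TE_4^{\max}$ turns each
copy of $[1,4]$ into $[1,3]$. At position $(2,3)$ we have $r=1$, and the
string coordinate is $c_{23}+c_{13}+c_{14}+\max(0,c_{33}-c_{22})$.

\end{document}
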